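# Joint instability of differential rotation and toroidal magnetic fields on a sphere with application to the solar tachocline: Unstable modes at every field strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the standard two-dimensional model of the solar tachocline, in which an ideally conducting fluid on the sphere rotates with angular velocity $1-s\cos^2\theta$ and carries a toroidal field $a\cos\theta\sin\theta$. Gilman and Fox observed numerically in 1997 that this state is unstable for essentially all parameter values. We prove that it has an exponentially growing mode of longitudinal wavenumber one for every $0<s<1$ and every $a\neq0$. Moreover, we give an explicit condition on a general rotation profile under which arbitrarily weak fields produce infinitely many unstable modes. These include modes of higher wavenumber, which were believed to be absent for broad fields. The instability persists under small viscosity and resistivity.

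**Keywords.** Magnetohydrodynamics on the sphere, differential rotation, solar tachocline, spectral instability, Alfvén continuum, Pontryagin spaces.

## 1 Introduction

The *tachocline* is the thin layer at the base of the solar convection zone in which differential rotation gives way to the nearly rigid rotation of the interior. It is thought to store a strong toroidal magnetic field. Since stable stratification suppresses radial motion, its large-scale dynamics is commonly modeled by incompressible magnetohydrodynamics (MHD) on a sphere.

Let $\mu=\cos\theta$, where $\theta$ is the colatitude. Watson [16] found that without a field the rotation law $\Omega=1-s\mu^2$ is stable unless the shear is large. Constantin, Germain, Lin and Zhu [5] proved that the threshold is, in this normalization, $s=2/7$. Gilman and Fox [9] discovered that a toroidal field with Alfvén angular frequency $\alpha=a\mu$ changes the picture. Their computations showed a *joint instability* for essentially all values of $s$ and $a$, and only for the longitudinal wavenumber $m=1$. Later work treated banded fields [6] and the nonlinear "clamshell" stage [4]. The restriction to $m=1$ for broad fields is still quoted today [7].

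The closest analytical work is due to Wang, Gilbert and Mason [15], who derived semicircle bounds for the eigenvalues and asymptotic formulas for weak shear and strong fields. To our knowledge, it has remained open whether the instability has a threshold in $s$ or $a$. For weak fields the two Alfvén continua overlap. They carry energy of opposite signs, so the usual index counts are not available.

**Contributions.** We prove that there is no threshold: the Gilman–Fox state is unstable at $m=1$ *for all $0<s<1$ and all $a\ne0$* (Theorem 13). For $(5s-1)/3<|a|\le s$ it has infinitely many unstable modes. For general profiles we show that a condition on $\Omega(1)/|\Omega'(1)|$ forces instability at a prescribed wavenumber for all sufficiently weak fields (Theorem 6). In particular, the restriction to $m=1$ is false in ideal MHD. All these instabilities survive small viscosity and resistivity in any ratio (Corollary 14).

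The proof combines three arguments. For intermediate fields we construct eigenvalues accumulating at an edge of one continuum that lies inside the other. Such sequences were described for cylindrical plasmas in [3, 10]. For strong fields we count negative squares, in the tradition of [12, 14]. For weak fields we continue an unstable mode in the parameters and exclude neutral limits, a strategy used for the Euler equations in [8, 13]. The main new step, which controls the overlap of the continua, is to connect the equator to the pole through the point $\mu=\infty$ of the complex plane.

**Structure.** Section 2 derives the separated equation and collects its basic properties. Section 3 constructs the polar modes. Section 4 treats strong and weak fields and proves the main theorem. Section 5 adds dissipation, and Section 6 concludes. Two local limits are proved in Appendix A.

## 2 Model and normal modes

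### 2.1 Separated equation

Let $\phi$ be the longitude, $\tau$ the time, $\rho:=1-\mu^2$ and $\{f,g\}:=f_\phi g_\mu-f_\mu g_\phi$. On the unit sphere, the stream function $\psi$ and the magnetic flux function $\chi$ satisfy
$$\partial_\tau\Delta\psi+\{\psi,\Delta\psi\}=\{\chi,\Delta\chi\},\qquad \partial_\tau\chi+\{\psi,\chi\}=0. \tag{1}$$
Every zonal pair with $\psi_0'=-\Omega(\mu)$ and $\chi_0'=-\alpha(\mu)$ is stationary.

*Assumption: $\Omega$ and $\alpha$ are real-analytic on $[-1,1]$, $\Omega$ is even, and $\alpha$ is even or odd.*

We consider perturbations proportional to $e^{im(\phi-c\tau)}$ with $m\ge1$ and put
$$V:=\Omega-c,\qquad Z_\pm:=\Omega\pm\alpha,\qquad S:=V^2-\alpha^2=(Z_+-c)(Z_--c).$$
The linearization of (1) reads
$$V\Delta\psi-(\rho\Omega)''\psi=\alpha\Delta\chi-(\rho\alpha)''\chi,\qquad V\chi=\alpha\psi .$$
The substitution $(\psi,\chi)=(V,\alpha)\rho^{m/2}G$ (cf. [9, 15]) reduces it to
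$$(\rho^{m+1}SG')'+\rho^m\Big(2cV-(m-1)\big(\mu S'+(m+2)S\big)\Big)G=0. \tag{2}$$
An *unstable mode* is a solution $G\not\equiv0$ that is holomorphic on $[-1,1]$, with $\operatorname{Im}c>0$. It defines a smooth perturbation on the sphere with growth rate $m\operatorname{Im}c$. By *the even solution* we mean the solution with $G(0)=1$, $G'(0)=0$, and similarly for the odd one.

### 2.2 Critical latitudes and poles

Set $F:=\rho^{m+1}SG'$. For real $c$, the *flux* $J:=\operatorname{Im}(\overline GF)$ is constant between real singular points. Every zero $\mu_0\in(0,1)$ of $S$ that we shall meet is a simple zero of one factor $Z_\pm-c$, with $Z_\pm'(\mu_0)<0$. It moves into the lower half-plane when $c$ moves into the upper one. For real $c$ we therefore continue solutions *above* $\mu_0$.

Both Frobenius exponents at $\mu_0$ vanish. Hence $G=g+f\log(\mu-\mu_0)$, where $g$ is holomorphic and $f$ is a holomorphic solution. Holomorphic solutions are determined by their value at $\mu_0$. Since $F(\mu_0)=(\rho^{m+1}S'f)(\mu_0)$, the solution $G$ is holomorphic at $\mu_0$ if and only if $F(\mu_0)=0$. The logarithm gains $i\pi$ to the left of $\mu_0$, which gives
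$$J(\mu_0+)-J(\mu_0-)=\pi\big(\rho^{m+1}S'|f|^2\big)(\mu_0). \tag{3}$$

If $S(1)\ne0$, the exponents at $\mu=1$ are $0$ and $-m$. We write $P_c$ for the holomorphic solution with $P_c(1)=1$.

Now let $\alpha(1)\ne0$, and let $Z$ be one of $Z_\pm$, with $Z'(1)<0$. For $c$ near $Z(1)$ define the small number $\delta$ by $Z(1+\delta)=c$. The range $-\pi<\arg\delta\le0$ corresponds to $\operatorname{Im}c>0$ or $c<Z(1)$. Put
$$x:=1-\mu,\qquad n:=\frac{m+1}2,\qquad \gamma^2:=\frac{m^2+3}4+\frac{Z(1)}{2Z'(1)}. \tag{4}$$
For $c=Z(1)$ the exponents at $x=0$ are $-n\pm\gamma$. If $\gamma\ge0$, we call the multiples of the real solution $x^{-n+\gamma}(1+O(x))$ *principal*. If $\gamma=i\sigma$ with $\sigma>0$, we denote the two Frobenius solutions by $E_\pm=x^{-n\pm i\sigma}(1+O(x))$.

Below, convergence of solutions means convergence of their Cauchy data at a regular point.

**Lemma 1 (Limit at the pole).** *Let $\delta\to0$ with $-\pi<\arg\delta\le0$.*

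*(i) If $\gamma=i\sigma$, there is $k\ne0$ such that $\delta^{-n}P_c=k\delta^{-i\sigma}E_++\overline k\delta^{i\sigma}E_-+o(1)$.*

*(ii) Let the profiles vary as well, along a sequence that converges uniformly in a complex neighborhood of $\mu=1$ and has $\gamma^2\ge0$. Then nonzero multiples of $P_c$ converge along a subsequence to a nonzero principal solution.*

The proof is given in Appendix A.

### 2.3 The Gilman–Fox profiles

Let $m=1$, $\Omega=1-s\mu^2$ and $\alpha=a\mu$, with $0<s<1$. By the symmetry $\chi\mapsto-\chi$ we may assume $a>0$. We use the variables
$$\beta:=\frac as,\quad \omega:=\frac1s>1,\quad z:=\frac{1-c}s,\quad \lambda:=\omega-z,$$
$$t:=\mu^2,\qquad v:=z-t,\qquad \Sigma:=v^2-\beta^2t .$$
After division of $F$ by $s^2$, equation (2) becomes
$$F=\rho^2\Sigma G',\qquad F'=-2\lambda v\rho G. \tag{5}$$
For $z>0$ we have $\Sigma=(t-\mu_-^2)(t-\mu_+^2)$, where $\mu_\pm>0$, $\mu_+-\mu_-=\beta$ and $\mu_+\mu_-=z$. The values $c=Z_\pm(1)$ correspond to $z=1\mp\beta$, and there
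$$\gamma^2=\frac{5s-1\mp3a}{2(2s\mp a)}. \tag{6}$$

The quadratic form of (5) is
$$\Pi_z[G]:=\int_{-1}^1\big(\rho^2\Sigma|G'|^2-2\lambda v\rho|G|^2\big)\,d\mu=z^2A[G]-2zB[G]+C[G],$$
with
$$A[G]=\int\rho^2|G'|^2+2\rho|G|^2,\qquad B[G]=\int\rho^2t|G'|^2+(\omega+t)\rho|G|^2,$$
$$C[G]=\int\rho^2t(t-\beta^2)|G'|^2+2\omega t\rho|G|^2 .$$
For an unstable mode, $z$ is a nonreal root of $\Pi_z[G]$. Thus $\operatorname{Re}z=B/A$ and $|z|^2=C/A$, so that
$$0<\operatorname{Re}z\le\frac{\omega+1}2,\qquad |z|^2\le\omega . \tag{7}$$

**Lemma 2 (Limit at the equator).** *Let $z\to0$ with $-\pi<\arg z\le0$, while $(\beta,\omega)$ converges to a limit with $\beta>0$. Then the even solution converges to the real solution of the equation with $z=0$ that is holomorphic at $0$ and equals $1$ there.*

This is also proved in Appendix A.

For $z>0$ all finite singular points of (5) are real, so the even solution extends to the upper half-plane. In the variable $t$, infinity is a regular singular point whose exponents differ by $7/2$. Hence there are solutions
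$$e_0=1+\frac{\lambda}{5t}+\dots,\qquad e_1=\mu^{-7}(1+\dots),$$
where the dots stand for real convergent power series in $1/t$.

**Lemma 3 (Continuation through infinity).** *Let $z>0$ and $\lambda>0$. In the upper half-plane the even solution is $G=g_0e_0-ig_1e_1$ with $g_0>0$ and $g_1\in\mathbb R$. For real $\mu>\max(1,\mu_+)$, the function $\operatorname{Im}(\overline GG')$ has the sign of $g_1$.*

*Proof.* On the axis $\mu=iy$, $y\ge 0$, we have $(\rho^2\Sigma G_y)_y=2\lambda v\rho G$ with positive coefficients. So $G$ is real and increases from $1$ to $g_0$. Since $e_0$ and $-ie_1=y^{-7}(1+\dots)$ are real there, $g_1$ is real. For large real $\mu$ we get $\operatorname{Im}(\overline GG')=7g_0g_1\mu^{-8}(1+o(1))$. Constancy of the flux gives the claim. ∎

**Lemma 4 (Comparison).** *Let $z>0$, $\lambda>0$ and $\omega\le5$. Let $I$ be one of the intervals*

*(a) $[0,\min(\mu_-,1)]$,*

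*(b) $(\sqrt z,\mu_+]$, provided $z<1-\beta$ and $\omega\le5-3\beta$.*

*If $G\not\equiv0$ is a real solution that is holomorphic on $I$, then $F$ has at most one zero in $I$. For $z=1+\beta$ the same holds if $G$ is principal at $\mu=1$ and holomorphic on $[0,1)$.*

*Proof.* Put
$$G_\circ:=-\frac{(\mu\Sigma)'}{2\lambda v\rho}=-\frac{z-5t-3\beta^2t/v}{2\lambda\rho}.$$
Differentiation and (5) give
$$(FG_\circ-\mu\Sigma G)'=\frac{\mu\,\Theta F}{\lambda\rho^2},\qquad \Theta:=5-\omega+3\beta^2\,\frac{z-t^2}{v^2}. \tag{8}$$
We claim that $\Theta>0$ inside $I$. In case (a) this follows from $t^2\le t<z$. In case (b), the identity $(1-z)(t^2-z)=v^2-z\rho^2$ yields $\Theta>5-\omega-3\beta^2/(1-z)\ge0$.

Suppose that $F>0$ between two consecutive zeros. By (5), $vG\le0$ at the left zero and $vG\ge0$ at the right one. Since $v\neq0$ and $v\Sigma\ge0$ on $I$, the integral of the left side of (8) between these zeros is nonpositive. This contradicts $\Theta>0$.

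The argument remains valid if the right zero is $\mu=1$. If $z>1+\beta$, then $FG_\circ=O(\rho)$ there. If $z=1+\beta$, both $FG_\circ$ and $\Sigma G$ are $O(\rho^\gamma)$, and $\gamma>0$ by (6). ∎

## 3 Unstable modes near the poles

### 3.1 A general criterion

We return to general profiles and wavenumbers.

**Proposition 5 (Polar modes).** *Let $\alpha(1)>0$, $Z_+'(1)<0$ and $c_*:=Z_+(1)$, and assume $\gamma=i\sigma$ with $\sigma>0$. Fix $\mu_0<1$ close to $1$, and let $G_c$ be either the even or the odd solution. Suppose that:*

*(i) the Cauchy data of $G_c$ at $\mu_0$ are continuous near $c_*$ on $\{\operatorname{Im}c>0\}\cup\{c<c_*\}$ and converge, as $c\to c_*$, to those of a solution $G_*\not\equiv0$;*

*(ii) the flux of $G_c$ at $\mu_0$ is negative for real $c<c_*$ near $c_*$;*

*(iii) the continuation of $G_*$ above $\mu=1$ satisfies $\operatorname{Im}(\overline{G_*}G_*')>0$ for $\mu>1$ near $1$.*

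*Then there are infinitely many unstable modes, whose phase speeds converge to $c_*$.*

*Proof.* Write Cauchy data at $\mu_0$ as those of $b_+E_++b_-E_-$. Since $E_-=\overline{E_+}$ and $S(\mu_0)<0$, the flux for real $c$ is a positive multiple of $|b_+|^2-|b_-|^2$. Let $R_G(c)$, $R_P(c)$ and $R_*$ be the ratios $b_+/b_-$ for $G_c$, $P_c$ and $G_*$.

For real $c<c_*$ the solution $P_c$ is real, so (ii) gives
$$|R_G(c)|<1=|R_P(c)|. \tag{9}$$
Hence $|R_*|\le1$. Continuation above $\mu=1$ replaces $x^{\pm i\sigma}$ by $e^{\pm\pi\sigma}|x|^{\pm i\sigma}$. Therefore (iii) is equivalent to $|R_*|>e^{-2\pi\sigma}$.

Put $\delta=e^w$. By Lemma 1(i), $R_P=(k/\overline k)e^{-2i\sigma w}(1+o(1))$. The equation $(k/\overline k)e^{-2i\sigma w}=R_*$ has the solutions $w_j=w_0-j\pi/\sigma$, and $-\pi<\operatorname{Im}w_0\le0$. Choose $\vartheta<\pi$ with $-\vartheta<\operatorname{Im}w_0$. On the rectangle
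$$|\operatorname{Re}(w-w_j)|\le1,\qquad -\vartheta\le\operatorname{Im}w\le0,$$
a continuous branch of $\log(R_P/R_G)$ equals $-2i\sigma(w-w_j)+o(1)$ as $j\to\infty$.

For large $j$ its imaginary part has opposite signs on the two vertical sides. Its real part is negative on the lower side and, by (9), positive on the upper side. By the Poincaré–Miranda theorem it has a zero, necessarily with $\operatorname{Im}w<0$. There $\operatorname{Im}c>0$ and $G_c$ is a multiple of $P_c$. By parity, $G_c$ is holomorphic at both poles. ∎

### 3.2 Weak fields of general shape

**Theorem 6 (Weak-field instability).** *Let $m\ge1$ and $\alpha(1)\neq0$. Assume that $\Omega>\Omega(1)$ on $[0,1)$, that $\Omega'(1)<0$, and that*
$$\Lambda:=\frac{\Omega(1)}{|\Omega'(1)|}>\max\Big\{\frac94,\frac{m^2+3}2\Big\}.$$
*Then for all sufficiently small $\varepsilon\ne0$ the state $(\Omega,\varepsilon\alpha)$ has infinitely many unstable modes of wavenumber $m$.*

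*Proof.* We may assume $\varepsilon\alpha(1)>0$. As $\varepsilon\to0$, (4) gives $\gamma^2\to(m^2+3)/4-\Lambda/2<0$. For $c=c_*$ and small $\varepsilon$, the function $S$ has exactly one zero $1-h$ in $[0,1)$. It satisfies $h\sim2\varepsilon\alpha(1)/|\Omega'(1)|$ and $S'(1-h)<0$. This gives condition (i) of Proposition 5.

The even and odd solutions cannot both be holomorphic at $1-h$. We choose one that is not, and (3) gives (ii).

To verify (iii), put $\mu=1-h\zeta$. As $\varepsilon\to0$, equation (2) converges locally uniformly in $\zeta\in\mathbb C$ to
$$\big(\zeta^{m+2}(\zeta-1)G_\zeta\big)_\zeta+(\Lambda+m-1)\,\zeta^m\big(\zeta-\tfrac12\big)G=0 .$$
We have $M^2:=\Lambda-(m^2+8)/4>0$; take $M>0$. Every nonzero solution that is real for $\zeta>1$ behaves at infinity like
$$\zeta^{-(m+2)/2}\big(b\zeta^{iM}+\overline b\zeta^{-iM}\big),\qquad b\ne0 .$$
Continuation through the lower half-plane to $\zeta=-y<0$ multiplies the moduli of the two terms by $e^{\pi M}$ and $e^{-\pi M}$. Thus $\operatorname{Im}(\overline GG_y)>0$ for large $y$, and hence for all $y>0$.

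Normalized real Cauchy data at $\zeta=2$ form a compact set. The inequality at $y=1$ therefore persists for small $\varepsilon$, uniformly in these data. This proves (iii). ∎

For the Gilman–Fox profiles $\Lambda=(1-s)/(2s)$. So every wavenumber $m\ge2$ is unstable if $s<1/(m^2+4)$ and $a\ne0$ is small enough.

### 3.3 Gilman–Fox fields of intermediate strength

For fields that are not small, condition (iii) is a global property of (5).

**Lemma 7 (Sign at infinity).** *Let $0<\beta<1$, $z=1-\beta$ and $\omega>5-3\beta$. Then $g_1>0$.*

*Proof.* Here $\Sigma=(1-t)(z^2-t)$ and $\lambda=2+2z+\frac32\beta\xi$ with some $\xi>0$. Put $Y_0:=\beta(2+\xi)$, so that $\lambda+1-5z=\frac32Y_0$.

We work on $t\le0$ and denote $d/dt$ by a dot. For the even solution, $h:=\Sigma\dot G$ is negative by the proof of Lemma 3, and $2t\rho\dot h+(1-5t)h+\lambda vG=0$. Hence $Y:=2t\rho\dot h/h$ satisfies $Y(0)=0$ and
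$$\mathcal R[Y]:=v\dot Y+Y+\frac32Y_0+\frac{\lambda\beta^2t}{\Sigma}+\frac{vY(1-5t+Y)}{2t\rho}=0 .$$
Inserting the expansion from Lemma 3, we find constants $Y_1,Y_2$ with
$$Y=Y_1+\frac{Y_2}{t}+\frac{175\,g_1}{2\lambda g_0}|t|^{-3/2}+O(t^{-2}),\qquad t\to-\infty. \tag{10}$$

We compare $Y$ with $\widetilde Y:=Y_0t/(t-p)$, where
$$b:=\frac{\lambda\beta^2}{Y_0},\qquad d:=Y_0-4\beta+2b=\beta\,\frac{\xi^2+3\beta\xi+4z}{2+\xi}>0,$$
$$p:=z+d,\qquad q:=p-z^2=d+\beta z .$$
A direct calculation gives
$$\frac{2(t-1)(t-p)^2}{Y_0}\,\mathcal R[\widetilde Y]=\big(d(3p+5\beta)-2b(d+q)\big)t-3pd+2bq^2\frac{t}{t-z^2}. \tag{11}$$

We claim that $2bq\le3d$. This is equivalent to
$$\big(4(1-z^2)+3\beta^2\xi\big)\big(\xi^2+(3\beta+z)\xi+6z\big)\le3\xi^3+(6+9\beta)\xi^2+(18\beta+12z)\xi+24z .$$
It holds coefficient by coefficient, because $3\beta+z\le3$ and $\beta z\le1/4$.

It follows that $2bq^2<3pd$. Since $2b=2\beta+d-\beta\xi$, we also have
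$$2b(d+q)\le(2b+3)d\le(3+2\beta+3d)d=(3p+5\beta)d .$$
Thus the right side of (11) is negative for $t\le0$. So $\mathcal R[\widetilde Y]>0$ there, and $\mathcal R[\widetilde Y]=O(t^{-2})$ at infinity.

The difference $D:=Y-\widetilde Y$ solves
$$\dot D+\ell D=-\frac{\mathcal R[\widetilde Y]}{v},\qquad \ell:=\frac1v+\frac{1-5t+Y+\widetilde Y}{2t\rho}.$$
We have $\ell=1/(2t)+O(1)$ at $0$ and $\ell=3/(2t)+O(t^{-2})$ at $-\infty$. A positive integrating factor therefore behaves like $|t|^{1/2}$ and $|t|^{3/2}$, respectively. Integration from $0$ shows that $|t|^{3/2}D$ has a finite positive limit as $t\to-\infty$. As $\widetilde Y$ is rational, (10) gives $g_1>0$. ∎

**Proposition 8 (Intermediate fields).** *If $a>0$ and $(5s-1)/3<a\le s$, there are infinitely many even unstable modes.*

*Proof.* By (6), $\gamma^2<0$ at $c_*=Z_+(1)$, that is, at $z=1-\beta$. We apply Proposition 5 to the even solution.

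If $\beta<1$, condition (i) holds because $\mu_-$ is a simple zero, and (iii) follows from Lemmas 3 and 7. If $\beta=1$, Lemma 2 gives (i) with a real $G_*$. Then $|R_*|=1$, which implies (iii).

By (3), condition (ii) holds if $F(\mu_-)\ne0$ for $z$ slightly larger than $1-\beta$. The number $F(\mu_-)$ is the weighted Wronskian of $G$ and the normalized holomorphic solution at $\mu_-$. It is therefore real-analytic in $z\in(0,1)$, and it suffices to show that it is nonzero for all small $z>0$.

Suppose $F(\mu_-)=0$. On $[0,\mu_-]$ we then have
$$|F|\le2\lambda z(\mu_--\mu)\max|G|,\qquad \Sigma\ge\beta^2\mu_-(\mu_--\mu).$$
So the oscillation of $G$ on this interval is $O(z)\max|G|$. On the other hand, $\int_0^{\mu_-}v\rho G\,d\mu=0$ forces $G$ to vanish somewhere. For small $z$ this is impossible. ∎

## 4 Instability at every field strength

### 4.1 Strong fields

Let $\beta\ge1$. We call $z\in(0,1)$ a *cap value* if (5) has a nonzero solution that is holomorphic on the polar cap $[\mu_-,1]$. Cap values may be eigenvalues embedded in the continuum. We show that there are too few of them to account for all positive directions of $C$.

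Let $X$ be the Hilbert space of all $G\in H^1_{\rm loc}(-1,1)$ with $A[G]<\infty$, with norm $A[G]^{1/2}$. The map $G\mapsto\sqrt\rho\,Ge^{i\phi}$ identifies $X$ with the $H^1$ functions of wavenumber one on the sphere. In particular $C_c^\infty(-1,1)$ is dense in $X$. We regard $B$ and $C$ as bounded self-adjoint operators on $X$. Let $\kappa$ be the maximal dimension of a subspace on which $C$ is positive definite.

**Lemma 9 (Cap values).** *Let $\beta>1$, or let $\beta=1$ and $\omega\le2$.*

*(i) $\kappa$ is finite, and the number $N$ of cap values satisfies $\kappa\ge2\max(N,1)$.*

*(ii) If $z$ is a cap value and $0\ne G\in X$ satisfies $\Pi_zG=0$, then $\Pi_zG_1=-(\partial_z\Pi_z)G$ has no solution $G_1\in X$.*

*Proof.* *Part (i).* Let $\beta>1$, and let $G$ vanish at the interior nodes of a uniform partition of $[-1,1]$ of width $h$ that contains $0$. We use Hardy's inequality on the cells adjacent to $0,\pm1$ and Poincaré's inequality on the others. This gives $\int t\rho|G|^2\le O(h)\int t\rho^2|G'|^2$, so $C[G]\le0$ for small $h$.

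If $\beta=1$, the function $\eta=(5t-3)/\rho$ solves $(t\rho^3\eta')'+4t\rho\eta=0$. For $\omega\le2$ and $G\in C_c^\infty$ vanishing at the two zeros of $\eta$, we get
$$-C[G]\ge\int t\rho^3\eta^2|(G/\eta)'|^2\ge0 .$$
In both cases $C\le0$ on a subspace of finite codimension, so $\kappa<\infty$.

Now put $u:=\mu_-$, so that $z=u(u+\beta)$, and parametrize the cap by $t=u^2+(1-u^2)y$. The integral defining $\Pi_z$, restricted to the cap, equals $-\lambda(1-u^2)^2Q_z$, where
$$Q_z[G]=\int_0^1\Big(\frac2\lambda\,y(1-y)^2\sqrt t\,(\mu_+^2-t)\,|G_y|^2+(1-y)\frac{z-t}{\sqrt t}|G|^2\Big)dy .$$
At fixed $y$ we have $\partial_ut=2u(1-y)$ and $\partial_u\mu_+^2=2(u+\beta)$. So $1/\lambda$, $t$ and $\mu_+^2-t$ are nondecreasing in $u$. Moreover, since $t\ge u^2$,
$$\sqrt t\;\partial_u\frac{z-t}{\sqrt t}=2u+\beta-u(1-y)\Big(1+\frac zt\Big)\ge(2u+\beta)y .$$
Thus $\partial_zQ_z$ is positive definite on $C^\infty[0,1]$ for $0<z<1$.

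Let $z_1>\dots>z_l$ be cap values. The corresponding solutions $G^{(j)}(y)$ lie in the kernels of the forms $Q_{z_j}$. Suppose that $Q_{z_j}\le0$ on the span of $G^{(1)},\dots,G^{(j)}$. Then $Q_{z_{j+1}}$ is negative definite on this span. Hence $G^{(j+1)}$ lies outside it, and $Q_{z_{j+1}}\le0$ on the enlarged span. By induction, $Q_0$ is negative definite on an $l$-dimensional space.

So the part of $C$ over $(0,1)$ is positive definite on an $l$-dimensional space of smooth functions. It is also positive on constants. We extend these functions linearly to $0$ on $[-h,0]$ and by $0$ beyond, which changes $C$ by $O(h)$. Adding their mirror images gives $\kappa\ge2\max(l,1)$.

*Part (ii).* The non-holomorphic solutions at $\mu_-$ and at $1$ do not belong to $X$, so $G$ is holomorphic on the cap, and it does not vanish identically there. The equation for $G_1$ has a holomorphic right side divisible by $\rho$. By the Frobenius method it has holomorphic particular solutions at $\mu_-$ and at $1$. Hence $G_1$ is holomorphic on the cap too.

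Then $G+\epsilon G_1$ solves the equation at $z+\epsilon$ up to $O(\epsilon^2)$ in a neighborhood of the cap. Integration by parts gives $Q_{z+\epsilon}[G+\epsilon G_1]=O(\epsilon^2)$. But as a function of $y$ this test function is $G+O(\epsilon)$, and $G$ lies in the kernel of $Q_z$. The same quantity therefore equals $\epsilon\,\partial_zQ_z[G]+O(\epsilon^2)$, a contradiction. ∎

We shall use Pontryagin's theorem [2, Ch. IX]: a bounded self-adjoint operator in a Pontryagin space with $\kappa$ negative squares has a $\kappa$-dimensional invariant subspace on which the inner product is nonpositive.

**Proposition 10 (Strong fields).** *If $a>s$, or if $a=s\ge1/2$, there is an unstable mode. If in addition $s\ge1/5$, it can be chosen even.*

*Proof.* Let $U:=-\operatorname{sgn}C$. On $(\ker C)^\perp\times X$ define
$$[(f,G),(f,G)]:=(Uf,f)_X+A[G],\qquad T(f,G):=\big(|C|^{1/2}G,\ |C|^{1/2}Uf+2BG\big).$$
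This is a Pontryagin space with $\kappa$ negative squares, and $T$ is bounded and self-adjoint in it.

If $T(f,G)=0$, then $G\in\ker C$ and hence $B[G]=0$. So $G=0$ and $f=0$. For $z\ne0$, eliminating $f$ shows that eigenvectors of $T$ correspond to solutions of $\Pi_zG=0$. In the same way, a Jordan chain yields a solution of the equation in Lemma 9(ii). A nonreal eigenvalue gives an unstable mode, after complex conjugation if necessary.

Let $\mathcal M$ be the subspace from Pontryagin's theorem, and suppose that all eigenvalues of $T|_{\mathcal M}$ are real. For an eigenvector in $\mathcal M$ with eigenvalue $z$ we have
$$0\ge A[G]-\frac{C[G]}{z^2}=\frac2z\big(zA[G]-B[G]\big)=\frac2z\int\rho^2v|G'|^2+(v-\lambda)\rho|G|^2 . \tag{12}$$
This excludes $z<0$. It also excludes $\lambda\le0$, since then $z>1$ and $v>0$. If $\lambda>0$ and $z\ge2$, then $\Pi_z[G]=0$ and $\Sigma\le zv$ give
$$2\lambda(z-1)\int\rho|G|^2\le z\int\rho^2v|G'|^2,$$
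which again contradicts (12).

Hence $\lambda>0$ and $0<z<2\le1+\beta$, so $\mu_-<1<\mu_+$. Since $G\in X$ is continuous and has no logarithmic terms at $\pm\mu_-$, it is holomorphic on $[-1,1]$. It is therefore determined by $G(\mu_-)$. Testing (5) with $\overline G$ on the cap, where $\Sigma\le0$, shows that $z<1$. Thus $z$ is a cap value, and by Lemma 9(ii) it is algebraically simple. It follows that $\kappa=\dim\mathcal M\le N$, contrary to Lemma 9(i).

If $\omega\le5$, we repeat the argument in the subspace of even functions, where $C[1]>0$. A real eigenvalue of $T|_{\mathcal M}$ would give $F(0)=F(\mu_-)=0$. This is excluded by Lemma 4(a). ∎

### 4.2 Weak fields

The remaining parameters form the convex set
$$\mathcal P:=\{(s,a):\ 0<a<s<1,\ 3a\le5s-1\},$$
on which $\beta<1$ and $\omega\le5-3\beta$. For $0<z<1-\beta$ there are two critical latitudes in each hemisphere, and their contributions to the flux have opposite signs. The next lemma excludes neutral modes in this range.

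**Lemma 11 (Overlapping continua).** *Let $(s,a)\in\mathcal P$ and $0<z<1-\beta$. Then the even solution is not holomorphic at $\mu=1$.*

*Proof.* Suppose that it is.

*Step 1: A solution between the critical latitudes.* On $(\mu_+,\infty)$, $G$ is a multiple of the real solution $P_c$, so its flux vanishes. By Lemma 3, $g_1=0$. Hence $G$ is real on $(\mu_+,\infty)$, as it is on $(0,\mu_-)$.

Let $\varphi:=\operatorname{Im}G$ on $(\mu_-,\mu_+)$. Near either endpoint, $\varphi$ equals $\pm\pi$ times the coefficient $f$ of the logarithm. So $\varphi$ is a real solution that is holomorphic on $[\mu_-,\mu_+]$. By Lemma 4(a), $\varphi(\mu_-)\ne0$, and after a change of sign we may assume $\varphi(\mu_-)>0$.

The two jumps (3) cancel. As $\Sigma'(\mu_\pm)=\pm2\beta\mu_\pm(\mu_++\mu_-)$, this means
$$(\mu\rho^2\varphi^2)(\mu_+)=(\mu\rho^2\varphi^2)(\mu_-). \tag{13}$$

The function $\Phi:=-\rho^2\Sigma\varphi'$ vanishes at $\mu_\pm$ and satisfies $\Phi'=2\lambda v\rho\varphi$. Thus $\varphi$ and $\Phi$ are positive on $(\mu_-,\sqrt z]$. By Lemma 4(b), $\Phi$ has no zero in $(\sqrt z,\mu_+)$. Therefore $\varphi>0$ on $[\mu_-,\mu_+]$.

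*Step 2: Two unimodal functions.* For $j\in\{2,-1\}$ put $\eta_j:=\mu^{-j}/\rho$ and $u_j:=\varphi/\eta_j$. The function $w:=-\rho^2\Sigma\eta_j^2u_j'$ vanishes at $\mu_\pm$, and
$$w'=\varphi\,\mathcal L\eta_j,\qquad \mathcal L\eta:=(\rho^2\Sigma\eta')'+2\lambda v\rho\eta .$$
We have $\rho^2\eta_2'=2(2t-1)\mu^{-3}$ and $\rho^2\eta_{-1}'=1+t$. Hence $t^2\mathcal L\eta_2=12t^3+\dots+6z^2$ is a cubic in $t$ with a negative root, and $\mu^{-1}\mathcal L\eta_{-1}=6t^2+\dots$ is a quadratic.

In both cases the signs of $w'$ follow the pattern $+,-,+$, where some parts may be absent. Consequently, if $u_j'\le0$ at an interior point, then $u_j'<0$ at all interior points to its right.

*Step 3: Contradiction.* Integrating $\Phi'$ gives $\int_{\mu_-}^{\mu_+}(z/\mu^2-1)u_2\,d\mu=0$. The involution $\mu\mapsto z/\mu$ exchanges $\mu_\pm$ and turns this into
$$\int_{\mu_-}^{\sqrt z}\Big(\frac z{\mu^2}-1\Big)\big(u_2(\mu)-u_2(z/\mu)\big)\,d\mu=0 .$$
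So $u_2(\mu_1)=u_2(z/\mu_1)$ for some $\mu_1\in(\mu_-,\sqrt z)$. By Rolle's theorem and Step 2, $u_2$ decreases on $[z/\mu_1,\mu_+]$.

Evaluating the differential equation at the endpoints, we find
$$\frac{\mu u_j'}{u_j}=j+\frac{\mu(\ell-2\mu)}{\rho}\quad\text{at }\mu=\mu_\pm,\qquad \ell:=\frac\lambda{\mu_++\mu_-}.$$
From $u_2'(\mu_+)\le0$ we obtain $\ell<2$. For $j=-1$ the right side at $\mu_-$ is then less than $-1+2\mu_-/(1+\mu_-)<0$. By Step 2, $u_{-1}=u_2/\mu^3$ decreases on the whole interval. Altogether,
$$u_2(\mu_+)\le u_2(z/\mu_1)=u_2(\mu_1)<\Big(\frac{\sqrt z}{\mu_-}\Big)^3u_2(\mu_-)=\Big(\frac{\mu_+}{\mu_-}\Big)^{3/2}u_2(\mu_-).$$
Since $\mu\rho^2\varphi^2=u_2^2/\mu^3$, this contradicts (13). ∎

**Proposition 12 (Weak fields).** *For every $(s,a)\in\mathcal P$ there is an even unstable mode.*

*Proof.* The phase speeds of even unstable modes are the zeros of $P_c'(0)$ in $\operatorname{Im}c>0$. This function is holomorphic in $c$ and continuous in $(s,a)$. By (7) it does not vanish identically. Hurwitz's theorem shows that the set $\mathcal U$ of parameters with an even unstable mode is open.

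By Proposition 10, $\mathcal U$ contains $(3/4,3/4)$, and hence it meets $\mathcal P$. It remains to show that $\mathcal U\cap\mathcal P$ is closed in $\mathcal P$.

Take a sequence in $\mathcal U\cap\mathcal P$ converging in $\mathcal P$. By (7), the corresponding values $z_j$ converge along a subsequence to some $z$. If $z$ is not real, we are done. Suppose that it is real. Then $z\ge0$ and $\lambda>0$.

The even solutions converge to a solution $G$ that is real and holomorphic near $0$, by Lemma 2 if $z=0$. At the pole, $G$ is holomorphic if $z\ne1\pm\beta$. If $z=1\pm\beta$, it is principal by Lemma 1(ii), since (6) gives $\gamma^2\ge0$ on $\mathcal P$. In all cases the flux vanishes near $0$ and near $1$. We distinguish four cases.

- If $z\ge1+\beta$, then $F(0)=F(1)=0$ contradicts Lemma 4(a).
- If $1-\beta\le z<1+\beta$, then $\mu_-$ is the only zero of $\Sigma$ in $(0,1)$. By (3), $F(\mu_-)=0$, which again contradicts Lemma 4(a).
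- The range $0<z<1-\beta$ is excluded by Lemma 11.
- If $z=0$, the only zero is $\mu=\beta$, and (3) shows that $G$ is holomorphic there. Then $\int_\beta^1\rho^2\Sigma|G'|^2+2\lambda t\rho|G|^2=0$, which is impossible because $\Sigma\ge0$ on $[\beta,1]$.

Hence $z$ is not real. ∎

### 4.3 Main result

**Theorem 13 (No threshold).** *For every $0<s<1$ and every $a\ne0$, the state $\Omega=1-s\mu^2$, $\alpha=a\mu$ of (1) has an unstable mode of wavenumber $m=1$. If $(5s-1)/3<|a|\le s$, it has infinitely many, with phase speeds converging to $1-s+|a|$.*

*Proof.* Assume $a>0$. Proposition 10 covers $a>s$ and $a=s\ge1/2$. Proposition 8 covers $(5s-1)/3<a\le s$, which includes $a=s<1/2$. All remaining parameters belong to $\mathcal P$ and are covered by Proposition 12. ∎

## 5 Viscosity and resistivity

We add $\nu(\Delta+2)\Delta(\psi-\psi_0)$ and $\eta\Delta(\chi-\chi_0)$ to the right sides of the two equations in (1), with constants $\nu,\eta\ge0$. This describes diffusion together with steady sources that maintain the zonal state. The following perturbation argument is standard; cf. [1].

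**Corollary 14 (Small dissipation).** *Let $c$ be the phase speed of an unstable mode from Theorem 6 or 13. As $(\nu,\eta)\to0$, the linearized dissipative system has an eigenvalue converging to $-imc$. For all small $\nu,\eta>0$, the zonal state is nonlinearly unstable in $H^3\times H^3$.*

*Proof.* Consider pairs $(\psi,\chi)\in H^1\times H^1$ of wavenumber $m$, with the energy inner product. Multiplication by a smooth real zonal function is self-adjoint modulo compact operators. The ideal linearized operator $L$ is bounded and equals
$$-im\begin{pmatrix}\Omega&-\alpha\\-\alpha&\Omega\end{pmatrix}$$
modulo compact operators. Hence $L=L_0+K$ with $L_0$ skew-adjoint and $K$ compact. The diffusion operator $D=\operatorname{diag}(\nu(\Delta+2),\eta\Delta)$ is self-adjoint and nonpositive.

For $\operatorname{Re}\zeta>0$, the resolvent $R_D:=(\zeta-L_0-D)^{-1}$ has norm at most $1/\operatorname{Re}\zeta$. Since $D\to0$ on smooth pairs, $R_D\to R_0$ strongly and $R_DK\to R_0K$ in norm, locally uniformly in $\zeta$.

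By the analytic Fredholm theorem, $-imc$ is an isolated eigenvalue of $L$. On any small circle around it,
$$(\zeta-L-D)^{-1}=(I-R_DK)^{-1}R_D\to(\zeta-L)^{-1}$$
strongly. So the Riesz projection of $L+D$ is nonzero for small $\nu,\eta$, and the circle encloses an eigenvalue.

For $\nu,\eta>0$ the full linearization is sectorial with compact resolvent on $H^2\times H^2$, modulo constants. The nonlinearity is a bounded quadratic map from $H^3\times H^3$ into this space. For such equations, an eigenvalue with positive real part implies Lyapunov instability [11, Thm. 5.1.3]. ∎

## 6 Conclusions and Outlook

We have shown that the joint instability of Gilman and Fox occurs for every solar-type shear $0<s<1$ and every nonzero field. We also found infinite sequences of unstable polar modes for general profiles and higher wavenumbers.

Our results assert the existence of growing modes and give no uniform lower bound on their growth rates. Along the polar sequences these rates tend to zero, which may explain why the modes with $m\ge2$ were not reported in computations. Accordingly, the admissible dissipation in Corollary 14 depends on the mode. Quantifying this dependence would give the minimal unstable field at fixed diffusivities. Further natural questions concern banded fields, which vanish near the poles, and the shallow-water version of the model.

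## A Limits at the pole and at the equator

*Proof of Lemma 1.* Near $x=0$, equation (2) takes the form
$$\big(x^{2n}(x+\delta)\,p\,G_x\big)_x+x^{2n-1}qG=0,$$
with uniformly bounded holomorphic $p,q$ such that $p(0)=1$ and $q(0)=n^2-\gamma^2+O(\delta)$. We follow $G=P_c$ along the ray $\arg x=-\pi/2$, on which $|x+\delta|\ge(|x|+|\delta|)/\sqrt2$. At a small fixed radius $r$ we return to the real axis along a quarter circle, where the equation is regular.

*Inner region.* Put $\zeta=x/\delta$, so that $\operatorname{Re}\zeta\ge0$. For fixed $L$ and $|\zeta|\le L$, the function $G$ converges with its derivative to $H(\zeta):={}_2F_1(n+\gamma,n-\gamma;2n;-\zeta)$. Let
$$k:=\frac{\Gamma(2n)\Gamma(2\gamma)}{\Gamma(n+\gamma)^2}\qquad(\gamma\neq0).$$
The classical connection formulas give, as $\zeta\to\infty$,
$$\zeta^nH=\begin{cases}k\zeta^{i\sigma}+\overline k\zeta^{-i\sigma}+O(1/\zeta),&\gamma=i\sigma,\\ k\zeta^\gamma(1+o(1)),&\gamma>0,\\ \Gamma(2n)\Gamma(n)^{-2}\log\zeta+\text{const}+O(\zeta^{-1}\log\zeta),&\gamma=0.\end{cases}$$
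These expansions may be differentiated.

*Outer region.* For $L|\delta|\le|x|\le r$, the vector $W:=x^n\big(G,\ nG+(x+\delta)pG_x\big)^\top$ satisfies
$$xW_x=\big(\mathsf N+O(\epsilon)\big)W,\qquad \mathsf N=\begin{pmatrix}0&1\\\gamma^2&0\end{pmatrix},\qquad \epsilon:=|x|+|\delta/x| .$$

*Part (i).* The matrices $x^{\pm\mathsf N}$ are bounded on the ray. By Gronwall's inequality, $x^{-\mathsf N}W$ changes by a relative amount $O(1/L+r_1)$ between $|x|=L|\delta|$ and $|x|=r_1<r$. At $|x|=r_1$ the asserted formula therefore holds for $W$ with error $O(1/L+r_1)+o(1)$.

The propagator from $r_1$ to $r$ converges to that of the limit equation, which is bounded uniformly in $r_1$. We let first $\delta\to0$ and then $L\to\infty$, $r_1\to0$.

*Part (ii).* Let $\gamma_j\to\gamma$ be the exponents along the sequence. While it is bounded, the ratio $R:=W_2/W_1$ satisfies
$$\dot R=\gamma_j^2-R^2+O(\epsilon),$$
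where the dot is $d/d\log|x|$. In what follows $L$ is large, $r$ is small, and then $j$ is large.

If $\gamma>0$, the disc $|R-\gamma|\le\gamma/2$ contains the initial value at $|x|=L|\delta|$ and is forward invariant.

If $\gamma=0$, choose $K$ such that the error term is at most $K\epsilon/10$ for $|R|\le1$. We may assume $K\epsilon\le10^{-3}$. Put $\widetilde R:=R+K(|x|-|\delta/x|)$. For $|\widetilde R|\le1/10$ we get
$$\dot{\widetilde R}=\gamma_j^2-\widetilde R^2+K\epsilon(1+\vartheta),\qquad|\vartheta|\le\tfrac12 .$$
Since $\gamma_j^2\ge0$, this vector field points into the sector $|\arg\widetilde R|\le\pi/4$, $|\widetilde R|\le1/10$. The initial value $(1+o(1))/\log L$ lies in that sector.

In both cases we normalize $W_1=1$ at $x=-ir$ and pass to a subsequence. The limit solution satisfies $\operatorname{Re}R\ge-K|x|$ on the whole ray, for some $K$. A non-principal solution has $R\to-\gamma<0$ or $R\sim1/\log|x|$ as $x\to0$. So the limit is principal. ∎

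*Proof of Lemma 2.* Let $\mu_-\sim z/\beta$ be the small root of $\mu^2+\beta\mu=z$. On the ray through $i\mu_-$ we have $|t-\mu_-^2|=|\mu|^2+|\mu_-|^2$. For $|\mu|\le r$ on this ray, (5) therefore gives
$$|F|\le K|\mu|(|z|+|\mu|^2)\sup|G|,\qquad |\Sigma|\ge\frac{|z|^2+|\mu|^2}{K},$$
with $K$ independent of $z$ and of small $r$. Hence $|G'|$ is bounded by a constant times $\sup|G|$. For small fixed $r$, the even solutions are thus uniformly Lipschitz on these segments.

Every subsequential limit is a bounded solution of the equation with $z=0$ and has $G(0)=1$. That equation has the exponents $0$ and $-1$ at $\mu=0$, so the limit is its normalized holomorphic solution.

The open sector between the ray and the positive axis contains no singular point with $|\mu|\le r$. We may therefore return to $\mu=r$ along the circle $|\mu|=r$, where the coefficients converge uniformly. ∎
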